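\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mack}{\mathsf{Mack}}
\newcommand{\Slice}{\mathsf{Slice}}
\newcommand{\EM}{\mathbf{H}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
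\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On slices as chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite group $G$ and every integer $n$, we describe the category of Hill--Hopkins--Ravenel $n$-slices using only ordinary Mackey functors. It is equivalent to (i) an explicit category of bounded chain complexes and chain homotopy classes of maps, and (ii) a category of finite diagrams of Mackey functors, with no homotopy relation. The homotopy groups of a slice are the homology groups of its complex. This removes the auxiliary spectrum, its endomorphism Green functor and the geometric splitting from Wilson's description of slices. We extend the classification to infinite discrete groups, and to Lie groups acting with finite isotropy. We also disprove Wilson's conjecture that every isotropic slice sphere is geometrically split.
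\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The layers of the Postnikov tower of a spectrum are algebraic in a strong sense:
\begin{enumerate}[(i)]
\item The category that classifies them can be \emph{defined} without mentioning spectra.
\item A layer can be \emph{built} explicitly from its algebraic datum, and its homotopy groups can be read off.
\item The datum attached to a given spectrum can be \emph{computed} from homotopy groups.
\end{enumerate}
We establish these three properties for the slice filtration of Dugger \cite{Dug} and Hill--Hopkins--Ravenel \cite{HHR}.

Let $\Slice_n$ be the category of $n$-slices for a finite group $G$. It lies in the heart $\heartsuit_n$ of the $t$-structure whose connective objects are the slice $n$-connective $G$-spectra. It was identified with a category of Mackey functors for $n\equiv 0,-1,-2$ modulo $|G|$ in \cite{HHR,Hil,Ull}, and for $G=C_p$ by Hill and Yarnall \cite{HY}. The general result is due to Wilson. He calls a compact $G$-spectrum $W$ an \emph{isotropic slice $n$-sphere} if each $W^{\Phi H}$ is a nonzero finite wedge of spheres of dimension $\lfloor n/|H|\rfloor$.

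\begin{thm}[{Wilson \cite[\S2.4]{W}}]
For such a $W$, the functor $\underline{[W,-]}$ identifies $\Slice_n$ with the category of those right modules over the Green functor $\underline{[W,W]}$ whose elements are detected on subgroups of order dividing $n+1$.
\end{thm}

This Green functor consists of stable self-maps of an auxiliary spectrum, and it remains to be computed in each case. Wilson's refinement by twisted Mackey functors \cite[\S2.6]{W} also requires a \emph{geometric splitting}, that is, Weyl-equivariant ring sections of the maps $[W,W]^H\to[W^{\Phi H},W^{\Phi H}]$. In both versions a slice is recovered from its module by an abstract adjoint functor. More recently, Slone \cite{Slo} for the Klein four group, and Ghosh and Kumar \cite{GK} for all finite groups, characterized the regular $2$-slices, which are the suspensions of the $1$-slices. The criterion of \cite{GK} uses two homotopy Mackey functors and the $k$-invariant joining them.

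Our description rests on the following notion.

\begin{defn}
Let $C$ be a bounded chain complex of Mackey functors for $G$, and let $H\subseteq G$. We call $C$ \textbf{$H$-split in degree $j$} if there are maps of $H$-Mackey functors $s\colon C_j\to C_{j+1}$ and $t\colon C_{j-1}\to C_j$ such that
\[
\id_{C_j}-ds-td
\]
factors through a finite sum of Mackey functors induced from proper subgroups of $H$. We call $C$ \textbf{$n$-pure} if, for every $H$, it is $H$-split in all degrees other than $\lfloor n/|H|\rfloor$.
\end{defn}

\begin{ex}
For any Mackey functor $M$, the transfer $M(G\times-)\to M$, placed in degrees $1$ and $0$, is a $1$-pure complex.
\end{ex}

Write $M^{\Phi H}$ for the quotient of $M(G/H)$ by the transfers from proper subgroups. Write $M^{\Psi H}$ for the common kernel of the restrictions to proper subgroups. A bounded complex $C$ has an Eilenberg--Mac\,Lane $G$-spectrum $\EM C$, with $\upi_j\EM C=\Hh_jC$. Our first main result (Theorem \ref{thm:pure}) involves no choices.

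\begin{thmA}
Let $G$ be a finite group and $n\in\Z$.
\begin{enumerate}[(a)]
\item The functor $\EM$ is an equivalence from the category of $n$-pure complexes and chain homotopy classes of chain maps to $\heartsuit_n$.
\item The $n$-slices correspond to those $C$ for which $C^{\Psi H}$ is acyclic whenever $|H|\nmid n+1$.
\item The regular $n$-slices correspond to those $C$ for which $C^{\Phi H}$ is acyclic whenever $|H|\nmid n$.
\end{enumerate}
\end{thmA}

That a slice comes from \emph{some} complex can also be deduced from the multiplicativity of the regular slice filtration \cite{Ull}, which makes slices modules over the Eilenberg--Mac\,Lane spectrum of the Burnside functor. Theorem A says which complexes to use, and that for these no quasi-isomorphisms need to be inverted.

The homotopies can be removed too. Since $\Sigma^{\rho_G}$ shifts slices by $|G|$, we may assume $n\ge0$. Let $\F_k$ be the family of subgroups $H$ with $k|H|\le n$, and put $T_k=\coprod_{H\in\F_k}G/H$.

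\begin{defn}
An \textbf{$n$-ladder} consists of Mackey functors $M_k$ on $\F_k$ for $0\le k\le n$, together with isomorphisms of Mackey functors on $\F_k$
\[
M_k(T_k\times-)/M_k\;\cong\;M_{k-1}\qquad(1\le k\le n).
\]
\end{defn}

Our second main result is the following (Theorem \ref{thm:ladder}).

\begin{thmB}
\begin{enumerate}[(a)]
\item The category of $n$-ladders is equivalent to $\heartsuit_n$. The equivalence sends a ladder to
\[
\EM\bigl[M_n(T_n\times-)\to\cdots\to M_1(T_1\times-)\to M_0\bigr].
\]
\item The $n$-slices correspond to the ladders whose elements are detected on subgroups of order dividing $n+1$.
\item Every $G$-spectrum $X$ has an explicit ladder $\hat\pi X$. Its $n$-slice corresponds to the largest quotient of $\hat\pi X$ satisfying (b).
\end{enumerate}
\end{thmB}

The body of the paper proves more.
\begin{itemize}
\item Theorem A holds for the layers of every slice filtration on $\Sp^G$ defined by a dimension function in the sense of \cite{W}.
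\item Theorem B holds for proper $G$-spectra over any discrete group. A dual statement covers $n<0$ (Theorem \ref{thm:coladder}).
\item For any Lie group, slices with finite isotropy are classified by one further algebraic condition (Theorem \ref{thm:lie}). This includes the circle, for which slices of topological Hochschild homology were studied by Sulyma \cite{Sul}.
\item The conjecture in \cite[\S0 and \S2.6]{W} that every isotropic slice sphere admits a geometric splitting is false (Counterexample \ref{counter}).
\end{itemize}
We do not treat the other orbital categories considered in \cite{W}.

Several of the ideas come from elsewhere. The $t$-structures are glued as in \cite{BBD}. Our shifting functors $\Sigma_T$ and $\Omega_T$ are the ones Wilson uses to construct slice spheres; they also underlie the relative syzygies and Moore $G$-spaces of \cite{Yal,GY}. Purity is modelled on the study of complexes of permutation modules through Brauer quotients \cite{Ric,Bou}. The complex of a ladder is analogous to a Cousin complex \cite[IV]{Har}.

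The paper is organized as follows.

\smallskip\noindent\textbf{Section 0} explains the method in the simplest case and lists the steps needed to compute a slice.

\noindent\textbf{Section 1} sets up the $t$-structures and the functor $\EM$, and gives a criterion for $\EM$ to be bijective on maps.

\noindent\textbf{Section 2} proves the classification theorems.

\noindent\textbf{Section 3} treats $1$-slices for all finite groups and all slices for cyclic $p$-groups. It ends with the counterexample.

\medskip\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item Subgroups $H,K,L$ are always finite. A \emph{family} is a set of them closed under conjugation and passage to subgroups. ``Over $H$'' means ``after restriction to $H$''.
\item For a Lie group $G$, possibly discrete and uncountable, $\Sp^G$ is the stable $\infty$-category of orthogonal $G$-spectra up to maps inducing isomorphisms on $\pi_*^H$ for all finite $H$. Equivalently, it is the localizing subcategory of the proper $G$-spectra of \cite{DHLPS} generated by the $G/H_+$ with $H$ finite. For finite $G$ these are genuine $G$-spectra.
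\item The words \emph{$k$-connective} and \emph{$k$-truncated} refer to the standard $t$-structure. For discrete $G$ its heart is the category $\Mack(G)$ of Mackey functors on the finite subgroups \cite{DHLPS}. A Mackey functor \emph{on a family} has values, restrictions, transfers and conjugations only for the members of that family.
\item An object over $H$ is \emph{properly induced} if it is a finite sum of objects induced from proper subgroups of $H$.
\item Complexes are bounded and graded homologically. The subcomplex of terms of degree at most $k$ is $C_{\le k}$.
\end{itemize}

\setcounter{section}{-1}
\section{An overview for finite groups}

Let $X$ be a $1$-slice. Its homotopy lies in degrees $0$ and $1$, so its Postnikov tower presents it by a $k$-invariant. We use instead the fiber sequence
\[
X'\longrightarrow X\longrightarrow F(G_+,X).
\]
The last term is an Eilenberg--Mac\,Lane spectrum in degree $1$. The first turns out to be an Eilenberg--Mac\,Lane spectrum in degree $0$. Hence $X$ is the cofiber of a map of Mackey functors. Since the source of that map is coinduced, maps of $1$-slices are also visible on the level of chains.

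Repeating this $n$ times gives a procedure for finding the $n$-slice of any $G$-spectrum $X$, for $n\ge0$.
\begin{enumerate}[Step 1.]
\item Put $X_n=X$, and let $X_{k-1}$ be the fiber of $X_k\to F(T_{k+},X_k)$.
\item Restrict $\upi_kX_k$ to $\F_k$. With the boundary maps, these form the ladder $\hat\pi X$.
\item Divide by the elements that restrict to zero on all subgroups of order dividing $n+1$.
\item Form the complex of Theorem B. It represents $P^n_nX$, and its homology is $\upi_*P^n_nX$.
\end{enumerate}

\section{Filtrations on equivariant spectra}

\subsection{Review of induction and coinduction}

Let $G$ be discrete and let $T=\coprod_iG/H_i$ be a $G$-set with finite stabilizers. Its \textbf{family} is $\F=\{H: T^H\ne\varnothing\}$. For a $G$-spectrum, Mackey functor or complex $X$, put
\[
I_TX=\bigoplus_i\ind_{H_i}^G\res_{H_i}X,\qquad Q_TX=\prod_i\coind_{H_i}^G\res_{H_i}X .
\]
For a Mackey functor, $Q_TM=M(T\times-)$, where $M$ takes disjoint unions to products. Both $Q_TM$ and $I_TM$ are defined on all finite subgroups as soon as $M$ is defined on $\F$. Using the counit $\varepsilon$ and the unit $\eta$, define
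\[
\Sigma_TX=\mathrm{cofib}(\varepsilon\colon I_TX\to X),\qquad \Omega_TX=\mathrm{fib}(\eta\colon X\to Q_TX).
\]
The following facts are standard, and all are natural in $X$.
\begin{enumerate}[(F1)]
\item Restriction, $I_T$ and $Q_T$ are $t$-exact for the standard $t$-structure. The functors $I_T$ and $Q_T$ commute with restriction.
\item Over $H\in\F$, the map $\eta$ has a retraction and $\varepsilon$ has a section.
\item Over any $H$, the object $Q_TX$ is the sum of $\prod_{T^H}X$ and of finitely many objects induced from proper subgroups of $H$ that lie in $\F$. The same holds for $I_TX$, with $\bigoplus_{T^H}X$.
\end{enumerate}
For (F2), use a point of $T^H$. For (F3), collect the $H$-orbits of $T$ by type, and recall that induction and coinduction agree for finite groups.

\subsection{Perversities and slices}

Now let $G$ be any Lie group. Let $\mathcal P_H$ be the family of proper subgroups of $H$, and put
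\[
X^{\Phi H}=(\widetilde E\mathcal P_H\wedge X)^H,\qquad X^{\Psi H}=F(\widetilde E\mathcal P_H,X)^H .
\]
Both functors kill properly induced $H$-spectra. The space $\widetilde E\mathcal P_H$ is obtained from $S^0$ by coning off proper orbits and attaching higher cells. This gives:
\begin{enumerate}
\item[(F4)] If $X$ is $k$-connective over $H$, then $X^{\Phi H}$ is $k$-connective and $\pi_kX^{\Phi H}=(\upi_kX)^{\Phi H}$. If $X$ is $k$-truncated over $H$, then $X^{\Psi H}$ is $k$-truncated and $\pi_kX^{\Psi H}=(\upi_kX)^{\Psi H}$.
\end{enumerate}

\begin{definition}
A \textbf{perversity} is a conjugation invariant function $\nu$ from finite subgroups to $\Z$. Write $X\ge\nu$ if every $X^{\Phi H}$ is $\nu(H)$-connective. Write $X\le\nu$ if every $X^{\Psi H}$ is $\nu(H)$-truncated.
\end{definition}

For finite groups the next statement is the usual gluing of $t$-structures.

\begin{proposition}\label{prop:t}
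These two classes form a $t$-structure on $\Sp^G$. Restriction to finite subgroups is $t$-exact. For constant $\nu$ this is a shift of the standard $t$-structure.
\end{proposition}
\begin{proof}
The objects $G_+\wedge_H\Sigma^{\nu(H)}\widetilde E\mathcal P_H$ generate the connective part of a $t$-structure under colimits and extensions \cite[1.4.4.11]{HA}. By adjunction its coconnective objects are the $X\le\nu$.

The manifold $G$ is a $(K\times H)$-CW complex \cite{Ill}. So for an $H$-spectrum $Y$, the $K$-spectrum $G_+\wedge_HY$ is built from objects $\Sigma^jK_+\wedge_L{}^gY$, with $j\ge0$ and $L=K\cap gHg^{-1}$. Applying $\Phi^K$ shows that induction preserves the condition $\ge\nu$. Hence all connective objects are $\ge\nu$.

Conversely, let $X\ge\nu$ and let $Y$ be the cofiber of its connective cover. Then $Y\ge\nu$ and $Y\le\nu-1$. Suppose $H$ is minimal such that $Y\neq0$ over $H$. Then $Y^{\Psi H}\simeq Y^H\simeq Y^{\Phi H}$, so $Y^H=0$, a contradiction. Thus $Y=0$.

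The claim about restriction is clear. The last claim follows from (F4), since two $t$-structures coincide if both halves of one are contained in those of the other.
\end{proof}

We denote the heart by $\heartsuit_\nu$, and the homological functor to it by $\pi_0^\nu$. We write $1_J$ for the indicator function of a set $J$.

\begin{definition}
Let $J$ be a conjugation invariant set of subgroups, called \textbf{jumps}. A \textbf{$(\nu,J)$-slice} is an $X$ with $X\ge\nu$ and $X\le\nu+1_J-1$. Equivalently,
\begin{equation}\label{eq:slice}
X\in\heartsuit_\nu\quad\text{and}\quad\pi_{\nu(H)}X^{\Psi H}=0\ \text{ for all }H\notin J.
\end{equation}
The \textbf{slice of} an arbitrary $X$ is obtained by taking its cover $\ge\nu$, and then the truncation $\le\nu+1_J-1$.
\end{definition}

Thus the slice of $X$ is the reflection of $\pi_0^\nu X$ into the category of slices. The layers of the filtration attached to a dimension function \cite[\S1.3]{W} are of this form.

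Put $\nu_n(H)=\lfloor n/|H|\rfloor$. For finite $G$, the theorem of Hill and Yarnall says that $X$ is slice $n$-connective if and only if $X\ge\nu_n$; see \cite{HY} and \cite[\S1.3]{W}. For the regular filtration the floor is replaced by the ceiling. For other $G$ we take this as the definition. So $\heartsuit_n=\heartsuit_{\nu_n}$, and the $n$-slices are the $(\nu_n,J)$-slices for the family $J$ of subgroups of order dividing $n+1$.

\begin{lemma}\label{lem:shift}
Let $G$ be discrete and let $T$ have family $\F$. Assume that $G$ and $T$ are finite, or that $\nu$ is constant on $\F$.
\begin{enumerate}[(a)]
\item $Q_T$ and $I_T$ are $t$-exact from $\nu$ to any perversity that agrees with $\nu$ on $\F$.
\item $\Omega_T$ is $t$-exact from $\nu$ to $\nu-1_\F$, and $\Sigma_T$ is $t$-exact from $\nu$ to $\nu+1_\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H\notin\F$, then $\Phi^H$ and $\Psi^H$ vanish on $Q_TX$ and $I_TX$ by (F3). This gives (a) and (b) at $H$.

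Let $H\in\F$. In the finite case (a) follows from (F3). In the other case $\nu$ is constant on the subgroups of $H$, and (a) follows from (F1). By (F2), over $H$ the object $\Omega_TX$ is a retract of $\Sigma^{-1}Q_TX$, and $\Sigma_TX$ is a retract of $\Sigma I_TX$. This gives (b).
\end{proof}

\subsection{The Eilenberg--Mac\,Lane functor}

Let $G$ be discrete. Let $\mathsf K(G)$ be the stable $\infty$-category of bounded complexes in $\Mack(G)$, up to chain homotopy equivalence. Maps in its homotopy category are chain homotopy classes.

We use the following universal property \cite[\S7]{BCKW}. For any stable $\infty$-category $\mathcal D$, restriction is an equivalence from exact functors $\mathsf K(G)\to\mathcal D$ to functors $\Mack(G)\to\mathcal D$ preserving finite sums. So the inclusion of the heart extends to an exact functor
\[
\EM\colon\mathsf K(G)\longrightarrow\Sp^G .
\]
By the same property, $\EM$ commutes with $t$-exact functors and with natural transformations between them. In particular it commutes with restriction, $I_T$, $Q_T$, $\Sigma_T$ and $\Omega_T$. Filtering $C$ by the $C_{\le k}$ gives $\upi_j\EM C\cong\Hh_jC$, as for cellular homology.

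\begin{definition}
A pair of complexes $(C,D)$ is \textbf{tame} if the map of mapping spectra $\hom(C,D)\to\hom(\EM C,\EM D)$ has $(-2)$-truncated fiber.
\end{definition}

For a tame pair, $\EM$ is a bijection from chain homotopy classes of maps $C\to D$ to $[\EM C,\EM D]$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[(a)]
\item Tameness is closed under extensions in each variable.
\item If $C$ lies in degrees $\ge k$ and $D$ lies in degrees $\le k$, then $(C,D)$ is tame.
\item If $(C,D)$ is tame over every stabilizer of $T$, then $(I_TC,D)$ and $(C,Q_TD)$ are tame.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber is exact in each variable. This gives (a), and reduces (b) to Mackey functors $M,N$ in degree $0$. Then $\hom(M,N)$ is discrete, and $\hom(\EM M,\EM N)$ is $0$-truncated with the same $\pi_0$. So the fiber is $(-2)$-truncated. In (c), adjunction identifies either fiber with the product of the fibers over the subgroups $H_i$.
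\end{proof}

\section{Categories of slices}

\subsection{Pure complexes}

In this subsection and the next, $G$ is finite. Call an additive functor $F\colon\Mack(H)\to\mathsf{Ab}$ \textbf{geometric} if it kills properly induced Mackey functors. The functors $(-)^{\Phi H}$ and $(-)^{\Psi H}$ are examples.

\begin{lemma}\label{lem:geom}
A complex $C$ is $H$-split in degree $j$ if and only if $\Hh_jF(\res_HC)=0$ for every geometric $F$.
\end{lemma}
\begin{proof}
If $C$ is $H$-split in degree $j$, then $\id=F(d)F(s)+F(t)F(d)$ on $F(C_j)$, so the homology vanishes. Conversely, let $F(N)$ be the quotient of $\Hom_H(C_j,N)$ by the maps $td$ and the maps factoring through properly induced objects. This $F$ is geometric. The identity is a cycle in $F(C_j)$, and it is a boundary exactly when $C$ is $H$-split in degree $j$.
\end{proof}

\begin{definition}
Write $C\succeq\nu$ if, for every $H$, the complex $C$ is $H$-split in degrees $<\nu(H)$. Write $C\preceq\nu$ if the same holds in degrees $>\nu(H)$. Call $C$ \textbf{$\nu$-pure} if both conditions hold.
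\end{definition}

By Lemma \ref{lem:geom}, these conditions are closed under retracts and extensions in $\mathsf K(G)$. By (F3), they are preserved by $I_T$ and $Q_T$ for finite $T$. Hence $\Sigma_T$ preserves $\succeq\nu$, and $\Omega_T$ preserves $\preceq\nu$.

Put $U=\coprod_{K\subsetneq G}G/K$.

\begin{lemma}\label{lem:move}
If $C$ is $G$-split in degrees $<k$, then for large $a$ the complex $\Sigma_U^aC$ is homotopy equivalent to one in degrees $\ge k$. If $D$ is $G$-split in degrees $>k$, then for large $a$ the complex $\Omega_U^aD$ is homotopy equivalent to one in degrees $\le k$.
\end{lemma}
\begin{proof}
The statements are dual, so we prove the first. Say that a complex \emph{starts at $b$} if it is homotopy equivalent to one in degrees $\ge b$. This is equivalent to having $\id=ds+td$ in each degree $<b$, as one sees by cancelling contractible summands from the bottom. The latter condition passes to retracts in the homotopy category, by the argument of Lemma \ref{lem:geom}.

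Suppose that $C$ starts at $b$ over every proper subgroup. Then $I_UC$ starts at $b$. By (F2), $\Sigma_UC$ starts at $b+1$ over every proper subgroup. Geometric functors on $\Mack(G)$ do not distinguish $C$ from $\Sigma_UC$. So, after applying $\Sigma_U$ often enough, we may assume that $C$ starts at $k$ over every proper subgroup.

Let $j$ be the lowest degree of $C$, and suppose $j<k$. Then $d\colon C_{j+1}\to C_j$ has a section over every proper subgroup. By adjunction, every map from a properly induced Mackey functor to $C_j$ lifts along $d$. By hypothesis some $\id-ds$ factors through such a map. Hence $d$ has a section over $G$. Cancel the resulting contractible summand and repeat.
\end{proof}

\begin{proposition}\label{prop:fixed}
If $C\succeq\nu$, then $\EM C\ge\nu$ and $\pi_{\nu(H)}(\EM C)^{\Phi H}\cong\Hh_{\nu(H)}(C^{\Phi H})$. If $C\preceq\nu$, then $\EM C\le\nu$ and $\pi_{\nu(H)}(\EM C)^{\Psi H}\cong\Hh_{\nu(H)}(C^{\Psi H})$.
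\end{proposition}
\begin{proof}
By restriction it is enough to treat $H=G$. Replacing $C$ by $\Sigma_UC$ changes neither $(\EM C)^{\Phi G}$ nor $C^{\Phi G}$. So by Lemma \ref{lem:move} we may assume that $C$ lies in degrees $\ge\nu(G)$. Now use (F4) and the right exactness of $M\mapsto M^{\Phi G}$. For the second statement use $\Omega_U$ and the left exactness of $M\mapsto M^{\Psi G}$.
\end{proof}

\begin{proposition}\label{prop:ff}
If $C\succeq\nu$ and $D\preceq\nu$, then $(C,D)$ is tame.
\end{proposition}
\begin{proof}
We induct on $|G|$. By induction and Lemma \ref{lem:tame}(c), the pairs $(I_UC,D)$ and $(C,Q_UD)$ are tame. Consider the cofiber sequences
\[
I_UC\to C\to\Sigma_UC,\qquad\Omega_UD\to D\to Q_UD .
\]
By Lemma \ref{lem:tame}(a), we may replace $C$ by $\Sigma_UC$, or $D$ by $\Omega_UD$. The hypotheses persist, so we may do this repeatedly. By Lemma \ref{lem:move} we reach the case where $C$ lies in degrees $\ge\nu(G)$ and $D$ lies in degrees $\le\nu(G)$. That case is Lemma \ref{lem:tame}(b).
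\end{proof}

\subsection{Slices as pure complexes}

\begin{theorem}\label{thm:pure}
Let $G$ be finite and let $\nu$ be any perversity. Then $\EM$ is an equivalence from the homotopy category of $\nu$-pure complexes to $\heartsuit_\nu$. For any $J$, the $(\nu,J)$-slices correspond to those $C$ for which $C^{\Psi H}$ is acyclic for all $H\notin J$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:fixed} and \ref{prop:ff}, $\EM$ lands in $\heartsuit_\nu$ and is fully faithful, for $G$ and for its subgroups. If $C$ is $\nu$-pure, then $C^{\Psi H}$ has homology only in degree $\nu(H)$. So the statement about slices follows from \eqref{eq:slice} and Proposition \ref{prop:fixed}.

It remains to prove essential surjectivity. This is clear for $\nu=0$. Every perversity is an integer combination of indicator functions of families. So it suffices to pass from a perversity $\mu$ to $\nu=\mu\pm1_\F$. Choose a finite $T$ with family $\F$, and let $X\in\heartsuit_\nu$.

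Suppose first that $\nu=\mu+1_\F$. In the cofiber sequence
\[
\Sigma^{-1}Q_TX\longrightarrow\Omega_TX\longrightarrow X
\]
the first two terms lie in $\heartsuit_\mu$, by Lemma \ref{lem:shift}. So the first map is $\EM f$ for a map $f\colon B\to B'$ of $\mu$-pure complexes. Then $X\simeq\EM C$, where $C$ is the cone of $f$. We check that $C$ is $\nu$-pure.
\begin{itemize}
\item Let $H\in\F$. By (F2), $\EM f$ has a section over $H$. By full faithfulness, so does $f$ up to homotopy. Hence $C$ is a retract of $B[1]$ over $H$. So $C$ is $H$-split outside degree $\mu(H)+1$.
\item Let $H\notin\F$. Since $Q_T$ is a monad, $Q_TX$ is a retract of $Q_TQ_TX$. So $\EM B$ is a retract of $\EM Q_TB$. Both complexes are $\mu$-pure, so $B$ is a retract of $Q_TB$ up to homotopy. By (F3), $F(B)$ is acyclic for every geometric $F$ on $\Mack(H)$. Hence $F(C)$ has the homology of $F(B')$. So $C$ is $H$-split outside degree $\mu(H)$.
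\end{itemize}

If $\nu=\mu-1_\F$, use $X\to\Sigma_TX\to\Sigma I_TX$ instead. The second map is realized by a map $B'\to B$ of $\mu$-pure complexes; let $C$ be its fiber. Over $H\in\F$ the map has a retraction up to homotopy, so $C$ is a retract of $B[-1]$. For $H\notin\F$ we use that $B$ is a retract of $I_TB$. As before, $C$ is $\nu$-pure.
\end{proof}

Parts (a) and (b) of Theorem A are the case $\nu=\nu_n$. For (c), note that $\lceil(n+1)/|H|\rceil=\nu_n(H)+1$. So the regular $n$-slices are the $X\in\heartsuit_n$ with $\pi_{\nu_n(H)}X^{\Phi H}=0$ whenever $|H|\nmid n$. Now apply Proposition \ref{prop:fixed}.

\begin{remark}
If $J$ is not a family, the condition in Theorem \ref{thm:pure} cannot be replaced by the injectivity condition of \cite[\S2.4]{W}. Take $G=C_2$, $\nu=0$ and $J=\{G\}$. The slices are the Mackey functors with $M(G/e)=0$, whereas the injectivity condition is vacuous.
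\end{remark}

\subsection{Slices as ladders}

Now let $G$ be any discrete group. Assume that $0\le\nu\le m$, and that $\nu(K)\ge\nu(H)$ whenever $K\subseteq H$. The main example is $\nu=\nu_n$ with $m=n\ge0$. The sets $\F_k=\{H:\nu(H)\ge k\}$ are families. For $1\le k\le m$, choose any $G$-set $T_k$ with finite stabilizers and family $\F_k$. Write $Q_k=Q_{T_k}$ and $Q_0=\id$.

\begin{definition}
A \textbf{ladder} $M$ consists of Mackey functors $M_k$ on $\F_k$ for $0\le k\le m$, together with exact sequences of Mackey functors on $\F_k$
\[
0\longrightarrow M_k\xrightarrow{\ \eta\ }Q_kM_k\xrightarrow{\ \theta_k\ }M_{k-1}\longrightarrow0\qquad(1\le k\le m).
\]
A morphism is a sequence of maps $M_k\to M_k'$ compatible with the $\theta_k$.
\end{definition}

If $k<\nu(H)$, then $M_k(G/H)$ is prescribed by $M_{k+1}$. So a ladder has one independent abelian group, $M_{\nu(H)}(G/H)$, for each conjugacy class of subgroups.

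\begin{lemma}\label{lem:extend}
Let $T$ have family $\F$. Let $N$ be a Mackey functor on $\F$, and let $A\in\Mack(G)$. A map on $\F$ between $A$ and $Q_TN$, in either direction, extends uniquely to a map in $\Mack(G)$. The same holds for $I_TN$.
\end{lemma}
\begin{proof}
Over a finite subgroup $H$, both $Q_TN$ and $I_TN$ are finite sums of objects $\ind_K^HN'\cong\coind_K^HN'$ with $K\in\F$. Maps to or from such an object correspond to $K$-maps to or from $N'$. This is true whether we work on all subgroups of $H$ or only on those in $\F$. So the map extends uniquely over each $H$. By uniqueness the extensions are compatible with inclusions and conjugations.
\end{proof}

\begin{construction}
We attach a complex $C=C(M)$ to a ladder $M$. Put $C_k=Q_kM_k$ and $Z_0=C_0$. Suppose we have defined $Z_{k-1}\subseteq C_{k-1}$, restricting on $\F_{k-1}$ to $M_{k-1}$. By Lemma \ref{lem:extend}, $\theta_k$ extends uniquely to
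\[
d\colon C_k\longrightarrow Z_{k-1}\subseteq C_{k-1}.
\]
Let $Z_k$ be its kernel. It restricts on $\F_k$ to $M_k$. So $C_k=Q_kZ_k$, and by Lemma \ref{lem:extend} the inclusion $Z_k\subseteq C_k$ is $\eta$.
\end{construction}

Morphisms of ladders correspond bijectively to the chain maps $f$ with $f_k=Q_k(f_k|_{Z_k})$ for all $k$. Call these maps \textbf{standard}. By (F2) we have the following property.
\begin{enumerate}
\item[$(*)$] Over $H\in\F_k$, the sequences $0\to Z_j\to C_j\to Z_{j-1}\to0$ are split exact for $1\le j\le k$. Hence, over $H$, the complex $C$ is homotopy equivalent to its subcomplex $\cdots\to C_{k+1}\to Z_k$.
\end{enumerate}

\begin{proposition}\label{prop:rigid}
Every chain map $f\colon C(M)\to C(M')$ is homotopic to exactly one standard map.
\end{proposition}
\begin{proof}
Write $C$ and $C'$ for the two complexes. We first observe that, for $1\le j\le k$, a map $C_j\to C'_k$ that kills $Z_j$ factors through $d\colon C_j\to C_{j-1}$. Indeed, a map into $C_k'=Q_kZ_k'$ is a collection of maps into $Z'_k$ over the stabilizers of $T_k$. Over these, $C_j/Z_j$ is a summand of $C_{j-1}$ by $(*)$.

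For existence, suppose that $f$ is standard in degrees $>k$, where $k\ge1$. The map $f_k-Q_k(f_k|_{Z_k})$ kills $Z_k$, by naturality of $\eta$. So it equals $hd$ for some $h\colon C_{k-1}\to C_k'$. Then $f-hd-dh$ is standard in degrees $\ge k$. There is no condition in degree $0$.

For uniqueness, let $f=dh+hd$ be standard, with $h_j\colon C_j\to C'_{j+1}$. Suppose $h_j=0$ for $j\ge k$, which is true for $k=m$. Then $f_k=h_{k-1}d$ kills $Z_k$. Since $f$ is standard, $f_k=0$.

If $k\ge1$, it follows that $h_{k-1}$ kills $dC_k$, which agrees with $Z_{k-1}$ on $\F_k$. By Lemma \ref{lem:extend}, $h_{k-1}$ kills $Z_{k-1}$. For $k=1$ this says $h_0=0$. For $k\ge2$, write $h_{k-1}=gd$, and replace $h_{k-1}$ by $0$ and $h_{k-2}$ by $h_{k-2}+dg$. This does not change $dh+hd$. By descending induction on $k$, we get $f=0$.
\end{proof}

\begin{construction}
For $X\in\Sp^G$, put $X_m=X$ and $X_{k-1}=\Omega_{T_k}X_k$. Let $(\hat\pi X)_k$ be the restriction of $\upi_kX_k$ to $\F_k$. Let $\theta_k$ be the boundary map of $X_{k-1}\to X_k\to Q_kX_k$. By (F1) and (F2), $\hat\pi X$ is a ladder.
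\end{construction}

Suppose that $J$ is the family of a $G$-set $S$. For a Mackey functor $N$, put $tN=\ker(N\to Q_SN)$. It consists of the elements that restrict to zero on all subgroups in $J$. The functor $t$ commutes with $Q_k$, since $Q_k$ is exact and commutes with $Q_S$. The sequences in a ladder split over each subgroup on which they are defined. So for a ladder $M$, both $tM$ and $M/tM$ are ladders.

\begin{theorem}\label{thm:ladder}
\begin{enumerate}[(a)]
\item The functor $M\mapsto\EM C(M)$ is an equivalence from ladders to $\heartsuit_\nu$, with inverse $\hat\pi$.
\item $\EM C(M)$ is a $(\nu,J)$-slice if and only if $(M_{\nu(H)})^{\Psi H}=0$ for all $H\notin J$. If $J$ is a family, this is equivalent to $tM=0$.
\item If $J$ is a family, the slice of any $X\in\Sp^G$ has ladder $\hat\pi X/t\hat\pi X$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $C=C(M)$. By $(*)$ and (F4), $\EM C\ge\nu$. Over $H$, the terms $C_k$ with $k>\nu(H)$ are properly induced. So $\EM C$ and $\EM C_{\le\nu(H)}$ have the same $\Psi^H$. By (F4), $\EM C\le\nu$ and
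\begin{equation}\label{eq:psi}
\pi_{\nu(H)}(\EM C)^{\Psi H}\cong(M_{\nu(H)})^{\Psi H}.
\end{equation}
Let $C'=C(M')$. By $(*)$ and Lemma \ref{lem:tame}(b),(c), each pair $(C,C'_k[k])$ is tame. Hence $(C,C')$ is tame. With Proposition \ref{prop:rigid}, this proves full faithfulness.

By Lemma \ref{lem:shift}, the functor $X\mapsto X_k$ is $t$-exact from $\nu$ to $\min(\nu,k)$. Let $X\in\heartsuit_\nu$ and put $Z_k=\upi_kX_k$. Then $X_k$ is $k$-truncated, and over the members of $\F_k$ its homotopy lies in degree $k$. So $X_0\simeq\EM Z_0$ and $Q_kX_k\simeq\Sigma^k\EM Q_kZ_k$. The exact sequences $0\to Z_k\to Q_kZ_k\to Z_{k-1}$ identify the $Z_k$ with the cycles of $C=C(\hat\pi X)$.

Suppose that $X_{k-1}\simeq\EM C_{\le k-1}$, compatibly with $Z_{k-1}$. A map from $\Sigma^{k-1}\EM C_k$ to a $(k-1)$-truncated object is determined by its effect on $\upi_{k-1}$. So $\Sigma^{-1}Q_kX_k\to X_{k-1}$ is the image under $\EM$ of $d\colon C_k[k-1]\to C_{\le k-1}$. Taking cofibers gives $X_k\simeq\EM C_{\le k}$ over $\Sigma^k\EM C_k$, and hence compatibly with $Z_k$. By induction $X\simeq\EM C$. Thus the functor is an equivalence.

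To identify the inverse, let $Y=\EM C(M)_{\le k}$ with $k\ge1$. By $(*)$, $Q_kY\simeq\Sigma^k\EM C_k$ naturally in $M$. By adjunction a map $Y\to Q_kY$ is determined by its effect on $\upi_k$. So $\eta$ is the projection onto the top term. This is an identity in the ordinary category $\heartsuit_{\min(\nu,k)}$. Taking fibers therefore gives a natural equivalence $\Omega_{T_k}Y\simeq\EM C(M)_{\le k-1}$. Hence $\hat\pi\,\EM C(M)\cong M$ naturally.

(b) The first claim follows from \eqref{eq:slice} and \eqref{eq:psi}. Let $J$ be a family. For $H\notin J$ we have $N^{\Psi H}\subseteq tN(G/H)$, so $tM=0$ implies the condition.

Conversely, assume the condition and let $H\notin J$. For $1\le k\le\nu(H)$, the group $M_{k-1}^{\Psi H}$ is a summand of $(Q_kM_k)^{\Psi H}=\prod_{T_k^H}M_k^{\Psi H}$. So $M_k^{\Psi H}=0$ for all $k\le\nu(H)$. A minimal $H$ with $tM_k(G/H)\ne0$ would lie outside $J$ and satisfy $tM_k(G/H)\subseteq M_k^{\Psi H}$. Hence $tM=0$.

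(c) The functor $X\mapsto X_k$ is $t$-exact, and $\min(\nu,k)=k$ on $\F_k$. So $\hat\pi X\cong\hat\pi\,\pi_0^\nu X$. Since $tM$ vanishes on $J$, we have $t(M/tM)=0$. Hence $M\mapsto M/tM$ is the reflection into the ladders described in (b).
\end{proof}

This proves Theorem B. For infinite groups we have no periodicity available, so negative slices need a separate statement. Keep the notation above and write $I_k=I_{T_k}$. A \textbf{coladder} consists of Mackey functors $M_k$ on $\F_k$, with exact sequences on $\F_k$
\[
0\longrightarrow M_{k-1}\longrightarrow I_kM_k\xrightarrow{\ \varepsilon\ }M_k\longrightarrow0 .
\]
Its complex is $C=[M_0\to I_1M_1\to\cdots\to I_mM_m]$, in degrees $0,\dots,-m$.

\begin{theorem}\label{thm:coladder}
The functor $M\mapsto\EM C$ is an equivalence from coladders to $\heartsuit_{-\nu}$. For $n<0$ and $\nu=-\nu_n$, the $n$-slices correspond to the coladders with $(\Hh_jC)(G/H)=0$ for all $H$ and all $j\ge\nu_{n+1}(H)$.
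\end{theorem}
\begin{proof}
The proof of Theorem \ref{thm:ladder}(a) uses (F1)--(F4), Proposition \ref{prop:t} and Lemmas \ref{lem:shift}, \ref{lem:tame} and \ref{lem:extend}. These statements are unchanged if we reverse all arrows, negate degrees, and exchange $Q$ with $I$ and $\Phi$ with $\Psi$. Doing so in that proof gives the equivalence.

For $n<0$, the perversity $\mu=\nu_{n+1}-1$ satisfies $\mu(K)\le\mu(H)$ for $K\subseteq H$. So by Proposition \ref{prop:t}, $X\le\mu$ if and only if $\pi_j^HX=0$ for all $H$ and all $j>\mu(H)$.
\end{proof}

\subsection{Slices for Lie groups}

Let $G$ be a Lie group and let $\Gamma$ be the same group with the discrete topology. The forgetful functor $u\colon\Sp^G\to\Sp^\Gamma$ commutes with restriction to finite subgroups. So it is $t$-exact for every perversity, and it preserves and detects slices. An element $z$ of the centralizer $C_G(H)$ acts on the underlying $H$-spectrum of any $\Gamma$-spectrum. Let $C_G(H)^\circ$ be the identity component.

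\begin{theorem}\label{thm:lie}
For any perversity $\nu$, the functor $u\colon\heartsuit_\nu(G)\to\heartsuit_\nu(\Gamma)$ is fully faithful. Its essential image consists of those $X$ such that, for every $H$, each $z\in C_G(H)^\circ$ acts as the identity of $\res_HX$.

In particular, the $n$-slices for $G$ form the full subcategory of the ladders or coladders of $n$-slices for $\Gamma$ defined by the following condition: for every $H$, conjugation by each $z\in C_G(H)^\circ$ on $\res_HC$ is chain homotopic to the identity.
\end{theorem}
\begin{proof}
We first produce generators, following Wilson. Call a compact $H$-spectrum $W$ a \emph{$\nu$-sphere} if each $W^{\Phi K}$ is a finite wedge of copies of $S^{\nu(K)}$. There is one with all these wedges nonzero. It is obtained by applying functors $\Sigma_T$ and $\Omega_T$ to $S^0$, using finite $H$-sets $T$ in which each orbit type that occurs does so twice.

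Smashing with the dual $DW$ is $t$-exact from $\nu$ to $0$, because both it and its left adjoint $W\wedge-$ preserve connective objects. So
\[
[W,X]^H=[W,\pi_0^\nu X]^H .
\]
On the heart this functor is exact and preserves sums. Suppose that $X$ is in the heart, that all $W^{\Phi K}$ are nonzero, and that $[W,X]^K=0$ for all $K\subseteq H$. Then $DW\wedge\res_HX=0$, so $\res_HX=0$.

Hence the objects $\pi_0^\nu(G_+\wedge_HW)$ are compact projective generators of $\heartsuit_\nu(G)$. By the Freyd--Gabriel theorem \cite[\S2.3]{W}, the heart is the category of additive presheaves on these generators. They form a category $\mathcal W(G)$, with objects the pairs $(H,W)$ and with
\[
\Hom\bigl((K,V),(H,W)\bigr)=[V,G_+\wedge_HW]^K .
\]
The same holds for $\Gamma$. The functor $u$ is restriction along the functor $q\colon\mathcal W(\Gamma)\to\mathcal W(G)$ that is the identity on objects and is induced by $\Gamma\to G$ on morphisms.

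We now compute $q$. Fix $(K,V)$ and $(H,W)$. For a $(K\times H)$-space $S$ mapping to $G$, put $h(S)=[V,S_+\wedge_HW]^K$. Choose a $(K\times H)$-CW structure on $G$, with vertex set $S_0$ and edge set $S_1$. Cells of dimension $j$ contribute $K$-spectra $\ge\nu+j$. So $h(G)$ is the cokernel of the difference of the two endpoint maps $h(S_1)\to h(S_0)$.

Let $R\subseteq h(\Gamma)$ be generated by the images of the maps $a_*-b_*$, where $a,b\colon O\to\Gamma$ are maps from an orbit that become equivariantly homotopic in $G$. Then $R$ maps to zero in $h(G)$. By cellular approximation $h(S_0)\to h(\Gamma)/R$ is onto, and it kills the image of $h(S_1)$. Hence $h(\Gamma)/R\cong h(G)$.

Such an orbit $O$ has a base point with stabilizer $\{(l,g^{-1}lg):l\in L\}$, where $L\subseteq K$ and $g$ is the image of the base point under $a$. The fixed set of this stabilizer in $G$ is $C_G(L)g$. So $b$ sends the base point to $zg$ with $z\in C_G(L)^\circ$. Thus $(a_*-b_*)x$ is the composite
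\[
\Gamma_+\wedge_KV\xrightarrow{\ x\ }\Gamma_+\wedge_L{}^gW\xrightarrow{\ 1-r_z\ }\Gamma_+\wedge_L{}^gW\xrightarrow{\ r_g\ }\Gamma_+\wedge_HW,
\]
where $r$ denotes right multiplication. Conversely, $q(r_z)=1$ for every object $(L,W')$ and every $z\in C_G(L)^\circ$. So $q$ is the quotient by the ideal generated by these maps $1-r_z$.

It follows that $u$ is fully faithful. Its image consists of the $X$ such that each $z\in C_G(L)^\circ$ acts trivially on every $[W',X]^L$. The functors $[W',-]^L$ with $L\subseteq H$ are jointly faithful on $\heartsuit_\nu(H)$, and $C_G(H)^\circ\subseteq C_G(L)^\circ$. This proves the first statement.

The restriction of a ladder or coladder to $H$ is again one, for the restricted sets $T_k$. So $(\res_HC,\res_HC)$ is tame, and the second statement follows.
\end{proof}

\section{Examples and special cases}

\subsection{$1$-slices}

Let $G$ be finite, and take $n=1$ and $T_1=G$. A ladder consists of a $G$-module $B$, a Mackey functor $M$, and an isomorphism of $G$-modules
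\[
\mathrm{Map}(G,B)/B\cong M(G/e).
\]
Here $G$ acts on maps by conjugation, and $B$ is included as the constant maps. By Theorem \ref{thm:ladder}, $\Slice_1$ is the category of such data in which the elements of $M$ are detected on subgroups of order at most $2$.

Every element of $\mathrm{Map}(G,B)^H$ is a transfer from the trivial subgroup. The complex of the ladder, evaluated at $G/H$, is
\[
\mathrm{Map}(G,B)^H\longrightarrow M(G/H),\qquad\mathrm{tr}_e^Hf\longmapsto\mathrm{tr}_e^H[f].
\]
Its kernel and cokernel are the groups $\pi_1^H$ and $\pi_0^H$ of the slice. After one suspension, this classifies the regular $2$-slices characterized in \cite{Slo,GK}, together with all maps between them. For $G=C_p$ we recover the twisted Mackey functors of \cite[\S3.2]{W}.

\subsection{Cyclic $p$-groups}

Smashing with $S^V$ carries $(\nu,J)$-slices to $(\nu+\dim V^{(-)},J)$-slices, and this can shorten a ladder considerably. Let $G=C_{p^r}$ and $G_i=C_{p^i}$. For $i<r$, a two-dimensional representation by rotations with kernel $G_i$ has dimension function $2\cdot1_{\{H\subseteq G_i\}}$. So any $\nu$ can be replaced by
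\[
\sum_{i\in E}1_{\{H\subseteq G_i\}},\qquad E=\{i<r:\nu(G_i)-\nu(G_{i+1})\text{ is odd}\}.
\]
For $p=2$, the sign representation removes $r-1$ from $E$. We may take the $T_k$ to be the orbits $G/G_i$ for $i\in E$, in decreasing order of $i$.

For $C_8$, the group used in \cite{HHR}, this gives the following sets.
\[
\begin{array}{c|cccc}
n\bmod 8&0,\,7&1,\,6&3,\,4&2,\,5\\\hline
T_1,T_2,\dots&\text{none}&C_8&C_8/C_2&C_8/C_2,\ C_8
\end{array}
\]
In each case $\Slice_n$ is the category of ladders for these sets whose elements are detected on subgroups of order dividing $n+1$. In particular, every $C_8$-slice is a suspension, by a virtual representation, of $\EM C$ for an explicit complex $C$ with at most three terms.

\subsection{A slice sphere with no geometric splitting}

The following example rules out a section even if it is not required to preserve the unit.

\begin{counterexample}\label{counter}
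Let $G=C_9$, with generator $\gamma$, and let $K=C_3$. Let $Y$ be the cofiber of $G/K_+\to S^0$. Its underlying $\pi_1$ is the augmentation ideal of $\Z[G/K]$. Attach a free $2$-cell to $Y$ along the generator $1-\gamma$ of this ideal. Then smash with $S^\lambda$, for a faithful two-dimensional representation $\lambda$. The result $W$ satisfies
\[
W^{\Phi G}\simeq S^0,\qquad W^{\Phi K}\simeq S^1\vee S^1,\qquad W^{\Phi e}\simeq\textstyle\bigvee_7S^4 .
\]
So $W$ is an isotropic slice $4$-sphere. Its underlying homology is the cyclic module $N=(1+\gamma+\gamma^2)\Z[G]$, which has rank $7$.

Suppose that $[W,W]^K\to[W^{\Phi K},W^{\Phi K}]=M_2(\Z)$ has an additive, multiplicative, $G/K$-equivariant section $s$. Then $s(1)$ induces a $G$-linear idempotent on $N$. The ring $\mathrm{End}_G(N)$ is a torsion-free quotient of $\Z[G]$. It therefore embeds in a quotient of the local ring $\Z_{(3)}[G]$. So $s(1)$ acts on $N$ as $0$ or $1$.

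Now $s(1)$ splits off a compact $K$-spectrum whose geometric $K$-fixed points have Euler characteristic $-2$. Its underlying Euler characteristic is congruent to $-2$ modulo $3$, since the two numbers are the marks of one element of the Burnside ring. So $s(1)$ acts on $N$ as $1$. Then $N$ is a unital module over $M_2(\Z)$ and has even rank, a contradiction.
\end{counterexample}

\end{document}
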